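# WHEN IS THE DIFFERENCE SEQUENCE METHOD MINIMAX?

Claude

*Autonomous unpublished manuscript*

We study the estimation of a variance function at a point, or of any other linear feature of the error covariance, in Gaussian regression with an unknown mean. Let the mean range over a symmetric convex class with type 2 constant $T$. We prove that the worst ratio of the best difference-based risk to the minimax risk, over all well-conditioned convex models for the covariance, lies between $cT$ and $CT^2$. Difference-based estimators are thus universally minimax exactly for classes of type 2. This covers the usual smoothness classes at every design, with independent or correlated errors. Two further theorems treat other classes. When the correlation is unrestricted, the mean squared residual is minimax up to logarithms for every convex class of means. For monotone means in $d$ dimensions we find the minimax exponent, which no difference-based estimator attains when $d\ge3$.

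**1. Introduction.** Suppose that we observe

$$y_i=g(x_i)+\xi_i,\qquad i=1,\dots,n,\tag{1}$$

where the design is fixed, the mean $g$ is unknown and the errors are centered Gaussian. The goal is to estimate a feature of the error covariance. Classically the errors are independent with variances $V(x_i)$, and the target is $V(x_0)$. All rates below refer to root mean squared error.

One approach cancels the mean by differencing. It goes back to von Neumann [29] and Rice [26], and was developed by Hall, Kay and Titterington [16] and Müller and Stadtmüller [23]. Its estimators have the form

$$\hat V(x_0)=\sum_i w_i\Big(\sum_j d_jy_{i+j}\Big)^2,\qquad \sum_jd_j=0,\quad \sum_jd_j^2=1.\tag{2}$$

Brown and Levine [4] took equally spaced or comparably regular points, with $g$ and $V$ of Hölder smoothness $\beta$ and $\gamma$. They proved that (2) attains the minimax rate $n^{-\gamma/(2\gamma+1)}$ when $\beta\ge\gamma/(4\gamma+2)$. Wang, Brown, Cai and Levine [30] showed that for rougher means the rate is $n^{-2\beta}$, and that differences still attain it. Lattices in higher dimensions are treated in [6, 24].

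A second approach averages the squared residuals from a fitted mean; see Hall and Carroll [15] and Fan and Yao [13]. The mean then contributes its own risk, $n^{-2\beta/(2\beta+1)}$. Hall and Carroll claimed that this term is unavoidable. For independent errors the claim is false [4, 23].

More recent work has changed the setting. Sharp exponents for random designs are due to Shen, Gao, Witten and Han [27], Aronow and Lopatto [1] and Dobriban, Mukherjee, Robins and Wang [9]. Kotekal [21] treats means that are only bounded. Difference-based estimators for correlated errors appear in Hall and Van Keilegom [17] and Chan [7]. Each of these papers concerns a particular model. Optimization within quadratic forms has also been studied, by Buckley, Eagleson and Silverman [5] and by Juditsky and Nemirovski [19]. We know of no general result that says when such an optimum is competitive with all estimators.

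For linear functionals of a mean, the corresponding question was answered by Donoho and Liu [11] and Donoho [10]. For the whole mean, Donoho, Liu and MacGibbon [12] tied the optimality of linear estimators to a geometric property of the parameter set. We give an answer of this kind for variance estimation, and we borrow the duality argument of [10, 11].

Section 2 determines when differences are minimax and derives the rate for a variance function under unknown correlation. Section 3 treats general convex classes and monotone means. Section 4 proves the lower bounds, and the Appendix contains the remaining proofs.

**2. Difference-based estimators.** Write (1) as $Y=\theta+\xi$ with $\xi\sim N(0,\Sigma)$. The design and the class of means enter only through the set $K\subset\mathbb R^n$ of possible vectors $\theta$. Throughout, $n\ge3$ and $K$ is compact and convex. We call $K$ symmetric if $K=-K\ne\{0\}$, and then write $\|\cdot\|_K$ for its gauge. The Euclidean and Frobenius norms are $|\cdot|$ and $\|\cdot\|_F$, and $Z$ is a standard normal vector. The constants $c,C>0$ are universal, except in Corollary 2.8 and Theorem 3.4, where they may depend on $d,\beta,\gamma,p$ and $x_0$.

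DEFINITION 2.1. A *noise model* with condition number $\Lambda$ is a compact convex set $\mathcal S$ of pairs $(\Sigma,v)$, with $v$ real, such that $\Sigma_*\preceq\Sigma\preceq\Lambda\Sigma_*$ for a fixed positive definite $\Sigma_*$. The minimax risk is

$$R=R(K,\mathcal S)=\inf_{\hat v}\ \sup_{\theta\in K,\ (\Sigma,v)\in\mathcal S}\{E(\hat v-v)^2\}^{1/2}.$$

For example, let $\mathcal V_\gamma$ consist of the functions $V:[0,1]^d\to[1,2]$ with Hölder seminorm of order $\gamma$ at most one. The pairs $(\operatorname{diag}V(x_i),V(x_0))$, $V\in\mathcal V_\gamma$, form a noise model $\mathcal S_\gamma$. Integrated variances, autocovariances, long-run variances and variance components fit the definition in the same way.

DEFINITION 2.2. An estimator is *difference-based* if it is a polynomial of degree at most two in $Y$. The minimax risk among such estimators is $R_D$.

For symmetric $K$, averaging $\hat v(Y)$ and $\hat v(-Y)$ removes the linear term without increasing the maximal risk. What remains is $b+Y^\top AY$, a constant plus a weighted sum of squared contrasts. This is (2), with the sequences and weights allowed to depend on the design.

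DEFINITION 2.3. For symmetric $K$, let $\mathcal Q$ be the convex hull of $\{\theta\theta^\top:\theta\in K\}$. The (Gaussian) *type 2 constant* $T=T(K)\ge1$ is given by

$$T^2=\sup_{Q\in\mathcal Q}E\|Q^{1/2}Z\|_K^2 .$$

DEFINITION 2.4. The *modulus* $\omega=\omega(K,\mathcal S)$ is the supremum of $v_1-v_0$ over $(\Sigma_0,v_0),(\Sigma_1,v_1)\in\mathcal S$ and $Q_0,Q_1,Q\in\mathcal Q$ such that

$$\|M^{-1/2}DM^{-1/2}\|_F\le1,\qquad D=\Sigma_1+Q_1-\Sigma_0-Q_0,\quad M=\Sigma_*+Q.\tag{3}$$

Here $Q_0$ and $Q_1$ let the mean imitate part of the noise, and $Q$ lets it conceal what is left.

THEOREM 2.5. *Let $K$ be symmetric.*

(i) *For every noise model, $\omega/7\le R_D\le3\Lambda\omega$.*

(ii) *For every noise model, $R\ge\omega/(1200\,T^2)$.*

(iii) *There is a noise model with $\Lambda=2$ for which $R>0$ and $R_D\ge cTR$.*

*In particular, taking the supremum over noise models with $\Lambda=2$ and $R>0$,*

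$$cT\le\sup_{\mathcal S}\frac{R_D(K,\mathcal S)}{R(K,\mathcal S)}\le CT^2.\tag{4}$$

REMARK 2.6. The constant $T$ does not increase under linear maps, so a bound for a function class holds at every design. One has $T=1$ for ellipsoids, $T\le C\sqrt p$ for unit balls of subspaces of $L^p$ with $2\le p<\infty$, and $T\le C\sqrt{\log J}$ for polytopes with $J$ facets; see [22]. Hence differences are minimax up to a constant for balls in reproducing kernel Hilbert spaces and in Sobolev spaces $W^{\beta,p}$ with $2\le p<\infty$ and $\beta p>d$. By Whitney's extension theorem, a Hölder ball of any order gives a set $K$ equivalent to a linear image of a polytope with $O(n^2)$ facets. For Hölder balls the loss is therefore $O(\log n)$.

REMARK 2.7. The optimal matrix $A$ solves a convex program. Its risk bound does not need normality. Suppose that $\xi=B\varepsilon$, where $BB^\top=\Sigma$ and the $\varepsilon_i$ are independent and standardized, with bounded fourth moments. Then the variance bound in the Appendix changes only by a factor depending on those moments.

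As an illustration, we allow the errors in the problem of [4, 30] an unknown correlation.

COROLLARY 2.8. *Let $x_i=i/n$, $x_0\in(0,1)$, $0<\beta\le1$ and $p\ge1$. Suppose that $|g|\le1$ and $|g(x)-g(x')|\le|x-x'|^\beta$. Suppose also that $I\preceq\Sigma\preceq2I$, that $\Sigma_{ii}=V(x_i)$ with $V\in\mathcal V_\gamma$, and that $|\Sigma_{ij}|\le|i-j|^{-p}$ for $i\ne j$. For $v=V(x_0)$ and large $n$,*

$$\frac{c\,r_n}{\log n}\le R\le R_D\le Cr_n,\qquad r_n=n^{-\gamma/(2\gamma+1)}+n^{-2\beta p/(p+2\beta)}.$$

The second term is the Hall–Carroll rate at $p=1$. Its exponent tends to that of [30] as $p\to\infty$.

**3. General convex classes.** Sparsity and shape constraints produce large type 2 constants. We first show that, if the correlation is unrestricted, residuals are nearly optimal whatever the class.

DEFINITION 3.1. Let $\rho(K)$ be the supremum of $1$ and of all $\rho\ge1$ with the following property: $K$ contains $\lceil e^{\rho^2}\rceil$ points at mutual distances at least $\rho$, all within $4\rho$ of some point of $K$.

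This is Le Cam's critical radius. Up to constants, $\rho(K)^2$ is one plus the minimax value of $E|\hat\theta-\theta|^2$ in unit white noise [3, 25]. We use this fact only for interpretation.

THEOREM 3.2. *Let $K$ be any compact convex set, and let $\mathcal S=\{(\Sigma,n^{-1}\operatorname{tr}\Sigma):I\preceq\Sigma\preceq2I\}$. Then*

$$c\Big\{n^{-1/2}+\frac{\rho(K)^2}{n(\log n)^7}\Big\}\le R\le C\Big\{n^{-1/2}+\frac{\rho(K)^2}{n}\Big\}.\tag{5}$$

*The upper bound is attained by the mean squared residual from least squares over a net of $K$.*

REMARK 3.3. Thus the principle asserted in [15], that the risk of estimating the mean passes into the variance estimate, becomes true for the average variance once independence is dropped. It then holds for every convex class.

With independent errors a different phenomenon can occur. Let $n=N^d$, and let the design be $\{j/N:j\in\{1,\dots,N\}^d\}$. Let $K_\uparrow$ consist of the means with values in $[0,1]$ that are nondecreasing in each coordinate.

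THEOREM 3.4. *Fix $d\ge1$, $\gamma>0$ and $x_0\in(0,1)^d$. Put*

$$\kappa=\min\Big\{\frac d2,\frac{2(d+1)}{d+2}\Big\},\qquad \kappa_0=\min\Big\{\frac d2,1\Big\},\qquad r(k)=N^{-k\gamma/(k+\gamma)}.$$

*For $K=K_\uparrow$, $\mathcal S=\mathcal S_\gamma$ and large $N$,*

$$c\,r(\kappa)(\log n)^{-7}\le R\le C\,r(\kappa),\qquad R_D\ge c\,r(\kappa_0).\tag{6}$$

Since $r(d/2)=n^{-\gamma/(2\gamma+d)}$ is the rate with a known mean, a monotone mean costs nothing exactly when $d\le3$. Every difference-based estimator loses a power of $n$ when $d\ge3$. The estimator attaining (6) uses block averages to discard the places where the mean is steep, and takes differences in the rest.

REMARK 3.5. We do not determine the logarithmic factors in (5) and (6). The results concern scalar targets, and Theorem 2.5 needs a bounded condition number. The lower bounds are for fixed designs, so they do not imply those of [1, 27].

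**4. Minimax lower bounds.** We repeatedly use the two-point bound. If two mixtures are within $1/2$ in total variation and their targets differ by $\delta$, then $R\ge\delta/3$. The idea of a random mean that imitates noise is taken from [15, 30].

PROOF OF THEOREM 2.5(ii). Take parameters satisfying (3), and put $t=1/(40T^2)$ and $s=t/10$. Under hypothesis $i\in\{0,1\}$, draw $\theta\sim N(0,tQ+sQ_i)$. Use the pair $(\Sigma_0,v_0)$ under hypothesis 0, and $(1-s)(\Sigma_0,v_0)+s(\Sigma_1,v_1)$ under hypothesis 1.

The data are then $N(0,N_i)$, where $N_1-N_0=sD$ and $N_0\succeq tM$. Hence

$$\|N_0^{-1/2}(N_1-N_0)N_0^{-1/2}\|_F\le s/t=0.1.$$

The Kullback–Leibler divergence is at most $0.005$, so the total variation distance is at most $0.05$. By Definition 2.3 and Markov's inequality, $P(\theta\notin K)\le(t+s)T^2<0.03$. After conditioning both priors on $K$, the mixtures are still within $1/2$. Therefore $R\ge s(v_1-v_0)/3$. □

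Without type 2, Gaussian priors need not fit inside $K$. We replace them by a much larger family.

DEFINITION 4.1. A prior $\mu$ on $K$ is *concentrated* if $U=\theta+Z$, with $\theta\sim\mu$ independent of $Z$, satisfies the Poincaré inequality

$$\operatorname{Var}f(U)\le2E|\nabla f(U)|^2$$

for all smooth $f$ with bounded gradient.

Taking $f$ linear shows that the covariance of such a prior is at most $I$. The next result shows that a logarithmic fraction of this covariance can be exchanged for Gaussian noise. Its proof combines Richardson extrapolation with the iterated Stein kernels of Courtade, Fathi and Pananjady [8] and Fathi [14].

PROPOSITION 4.2. *There is $\tau\in[c(\log n)^{-7},1/4]$ with the following property. If $\mu_0,\mu_1$ are concentrated priors on $K$ with covariances $\Gamma_0,\Gamma_1$, then there are priors $\alpha,\alpha'$ on $K$ such that*

$$\operatorname{TV}\big(\alpha*N(0,I+\tau(\Gamma_1-\Gamma_0)),\ \alpha'*N(0,I)\big)\le1/10.$$

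PROOF. Let $L=\lceil32+\log_2n\rceil$ and $\tau_0=1/(48L^7)$. We first treat one concentrated prior $\mu$, with mean $\bar\theta$ and covariance $\Gamma$.

*Step 1: a path of weights.* Starting from $a_l(0)=l^2/(2L^3)$, $l=1,\dots,L$, solve

$$\dot a_l=\frac{c_l}{2a_l},\qquad c_l=\prod_{j\ne l}\frac{a_j}{a_j-a_l}.$$

At time zero, $|c_l|=2(L!)^2/\{(L-l)!(L+l)!\}\le2$. As long as $|a_j-a_j(0)|\le1/(8L^4)$ for all $j$, we have

$$|c_l|\le2\Big(1+\frac1{4L}\Big)^L\Big(1-\frac1{6L}\Big)^{-L}\le4,\qquad 0<a_l\le\frac1L,\qquad|\dot a_l|\le6L^3.$$

The solution therefore exists and obeys these bounds on $[0,\tau_0]$. The $c_l$ are the Lagrange weights for extrapolation to zero, so

$$\sum_l\dot a_la_l=\tfrac12,\qquad\sum_l\dot a_la_l^k=0\quad(2\le k\le L).\tag{7}$$

*Step 2: an expansion.* Let $U=\theta-\bar\theta+Z$, and let $h(U)$ be centered and square integrable. By the Poincaré inequality and the Riesz representation theorem, there is a vector field $\mathcal Th$ such that

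$$E[hf]=E\langle\mathcal Th,\nabla f\rangle,\qquad E|\mathcal Th|^2\le2Eh^2,$$

for all smooth $f$ with bounded gradient. Apply this entrywise to define tensors

$$h_0=U,\qquad B_k=E\,\mathcal Th_{k-1},\qquad h_k=\mathcal Th_{k-1}-B_k.$$

Then $B_1=I+\Gamma$ and $E|h_L|^2\le2^{L+1}n$. For smooth $F$ with bounded derivatives, induction gives

$$E\langle U,\nabla F(aU)\rangle=\sum_{k=1}^La^k\langle B_k,E\nabla^{k+1}F(aU)\rangle+a^LE\langle h_L,\nabla^{L+1}F(aU)\rangle.\tag{8}$$

*Step 3: interpolation.* Take independent copies $U_l=\theta_l-\bar\theta+Z_l$, and put

$$W_t=\bar\theta+\sum_la_l(t)U_l,\qquad G_t=\Big(1-\sum_la_l(t)^2\Big)I+(\tau_0-t)\Gamma.$$

Then $G_t\succeq I/2$, and $\dot G_t=-B_1$ by (7). Let $\pi_t$ be the law of $\bar\theta+\sum_la_l(t)(\theta_l-\bar\theta)$. It is supported on $K$ because $\sum_la_l\le1$. Adding independent $N(0,G_t)$ noise to $W_t$ gives the law $\pi_t*N(0,I+(\tau_0-t)\Gamma)$.

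For measurable $|f|\le1$, put $F_t=f*N(0,G_t)$. Bessel's inequality for Hermite polynomials gives $|\nabla^kF_t|^2\le2^kk!$. Moreover,

$$\frac d{dt}EF_t(W_t)=\sum_l\dot a_lE\langle U_l,\nabla F_t(W_t)\rangle-\tfrac12\langle B_1,E\nabla^2F_t(W_t)\rangle.$$

Apply (8) to each $U_l$, conditionally on the others. The expectations $E\nabla^{k+1}F_t(W_t)$ do not depend on $l$, so (7) cancels everything except the remainders. Integrating in $t$,

$$|EF_{\tau_0}(W_{\tau_0})-EF_0(W_0)|\le6L^4\tau_0\,L^{-L}2^{L+1}\sqrt{n(L+1)!}\le2\sqrt n\,(8/L)^{L/2}\le2^{-31}.$$

Thus $\pi_0*N(0,I+\tau_0\Gamma)$ and $\pi_{\tau_0}*N(0,I)$ are within $2^{-31}$ in total variation.

*Step 4: two priors.* Let $\nu_i$ and $\nu_i'$ be the initial and final priors obtained from $\mu_i$. The laws

$$\nu_1*\nu_0'*N(0,2I+\tau_0\Gamma_1)\qquad\text{and}\qquad\nu_1'*\nu_0*N(0,2I+\tau_0\Gamma_0)$$

are each within $2^{-31}$ of $\nu_1'*\nu_0'*N(0,2I)$. Divide the observation by two, which returns both priors to $K$. Then add independent $N(0,I/2-\tau\Gamma_0)$ noise, with $\tau=\tau_0/4$. This proves the proposition. □

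PROOF OF THE LOWER BOUND IN THEOREM 3.2. The term $n^{-1/2}$ follows by fixing $\theta$ and varying a scalar variance. For the other term we may assume $\rho(K)\ge4$. Choose $\rho\ge\rho(K)/2$ and a set $\mathcal P$ of points as in Definition 3.1, all within $4\rho$ of $\theta_*\in K$.

Let $X=\theta+\sqrt{32}\,Z$. Among priors on $\mathcal P$, choose one that maximizes $H(\theta)-2I(\theta;X)$, where $H$ is entropy and $I$ is mutual information. Every such prior has $I(\theta;X)\le16\rho^2/64$. Comparison with the uniform prior therefore gives $H(\theta)\ge\rho^2/2$.

Perturb the maximizer by a factor $1+sh$, where $Eh(\theta)=0$. The second derivative of the objective at $s=0$ must be nonpositive, which means that

$$E\{E[h(\theta)\mid X]\}^2\le\tfrac12Eh(\theta)^2.$$

Passing to the adjoint operator gives $\operatorname{Var}E[f(X)\mid\theta]\le\frac12\operatorname{Var}f(X)$. The Gaussian Poincaré inequality, applied conditionally on $\theta$, now yields

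$$\operatorname{Var}f(X)\le32E|\nabla f(X)|^2+\tfrac12\operatorname{Var}f(X).$$

(For this link between contraction coefficients and Poincaré inequalities, see [20].) It follows that the law $\mu_1$ of $\theta_*+(\theta-\theta_*)/\sqrt{32}$ is a concentrated prior on $K$.

Let $q=P(|\theta-E\theta|\ge\rho/2)$. At most one point of $\mathcal P$ is closer than $\rho/2$ to $E\theta$, so $H(\theta)\le\log2+2q\rho^2$. Hence $q\ge1/8$ and $\operatorname{tr}\Gamma_1\ge\rho^2/1024$. Apply Proposition 4.2 with $\mu_0$ a point mass. The covariances $I+\tau\Gamma_1$ and $I$ both belong to the model, and their targets differ by $\tau\operatorname{tr}\Gamma_1/n$. □

PROOF OF THE LOWER BOUNDS IN THEOREM 3.4. Fix a smooth $\chi:\mathbb R^d\to[0,1]$ supported on $[-1,1]^d$, with $\chi(0)=1$. Given $m$, write $\chi_j=\chi((j-Nx_0)/m)$. The function

$$V_\delta(x)=1+\delta\chi^2(N(x-x_0)/m)$$

belongs to $\mathcal V_\gamma$ when $0\le\delta\le c(m/N)^\gamma$. Take a constant mean, $m=N^{\gamma/(d/2+\gamma)}$ and $\delta=cm^{-d/2}$. The two-point bound gives $R\ge c\,r(d/2)$, as in [4].

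For an integer $k$, define $s_k(j)=\operatorname{sign}(j_1+\dots+j_d-k)$ off the level set $j_1+\dots+j_d=k$. On that set, let $s_k(j)=0$ under hypothesis 0. Under hypothesis 1, let $s_k(j)=\pm\chi_j$ with independent fair signs. In both cases $s_k$ is nondecreasing in $j$. The use of such antichains is familiar from isotonic regression [18].

*The bound for $R_D$.* Take $m=N^{\gamma/(1+\gamma)}$. Let $k$ be uniform on the $J\asymp m$ levels that meet the support of $(\chi_j)$, and put $\theta=1/2+cs_k$. The two priors have equal means, and their covariances differ by $\delta\operatorname{diag}(\chi_j^2)$ with $\delta=c^2/J$. Use $V_\delta$ under hypothesis 0 and $V\equiv1$ under hypothesis 1. The data then have the same first two moments under both hypotheses. Every polynomial of degree two thus has bias at least $\delta/2$ at some parameter, and $R_D\ge c\,r(1)$.

*The bound for $R$.* It remains to treat $d\ge4$, where $\kappa=2(d+1)/(d+2)$. Put

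$$m=N^{\gamma/(\kappa+\gamma)},\qquad w=\lceil m^{2/(d+2)}\rceil,\qquad a=c_0w/m,$$

with $c_0$ small. Let $\psi(t)=\prod_i\cos(\pi t_i/2)$ on $[-1,1]^d$ and $\psi=0$ elsewhere, so that $\sum_{z\in\mathbb Z^d}\psi(t-z)^2=1$. Let $b(u)$ be the projection of $u$ onto $[-2,2]$. Define

$$\theta_j=\frac12+\frac1{8d}\sum_{i=1}^db\Big(\frac{j_i-Nx_{0,i}}m\Big)+a\sum_z\psi(j/w-z)\,s_{k_z}(j).\tag{9}$$

The last sum runs over those $z$ whose cube $wz+[-w,w]^d$ meets the support of $(\chi_j)$. Its terms are independent, and $k_z-w\sum_iz_i$ is uniform on $\{-dw,\dots,dw\}$. Let $\mu_0,\mu_1$ be the laws of (9) under the two hypotheses.

In one lattice step, each term of the last sum decreases by at most $a\pi/(2w)=c_0\pi/(2m)$, and at most $2^{d+1}$ terms change. Wherever they change, the deterministic part increases by $1/(8dm)$. Since also $2^da\le1/4$, both priors are supported on $K_\uparrow$. Conditioning on the $k_z$ gives

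$$\Gamma_1-\Gamma_0=\delta\operatorname{diag}(\chi_j^2),\qquad\delta=\frac{a^2}{2dw+1}\asymp c_0^2m^{-\kappa}=c_0^2(m/N)^\gamma .$$

Finally we check concentration. Put $u=2^{-d}$. Each term has squared Euclidean norm at most $a^2(2w+1)^d\le Cc_0^2\le u/2$. After adding $N(0,uI)$ noise, its negative log density has Hessian at least $(1/u-1/(2u))I$. Its Poincaré constant is therefore at most $2u$. Terms whose indices agree modulo 2 have disjoint supports. By tensorization, their sum plus $N(0,uI)$ noise also has constant at most $2u$. There are $2^d$ residue classes, and Poincaré constants add under convolution; see [2] for these standard facts. Hence both priors are concentrated.

By Proposition 4.2, mixtures with variance functions $V_{\tau\delta}$ and $1$ are within $1/10$ in total variation. Thus $R\ge\tau\delta/3$. □

## APPENDIX

PROOF OF THEOREM 2.5(i). A linear change of coordinates allows us to assume $\Sigma_*=I$. Let $z$ collect the parameters in Definition 2.4, without the constraint (3). It ranges over a compact convex set. For symmetric $A$, put

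$$\Psi(A,z)=v_1-v_0-\operatorname{tr}(AD)+\{\operatorname{tr}(AMA)\}^{1/2}.$$

This function is continuous, convex in $A$ and concave in $z$. Sion's theorem [28] gives $\inf_A\sup_z\Psi=\sup_z\inf_A\Psi$.

By homogeneity, $\inf_A\Psi=-\infty$ unless $\operatorname{tr}(AD)\le\{\operatorname{tr}(AMA)\}^{1/2}$ for all $A$. In that case the infimum is $v_1-v_0$. Moreover (3) then holds, because $M\succeq I$ implies $\operatorname{tr}(AMA)\le\operatorname{tr}(AMAM)$. So for each $\omega'>\omega$ there is an $A$ with $\sup_z\Psi(A,z)\le\omega'$.

Two consequences follow. First, $v-\operatorname{tr}A(\Sigma+\theta\theta^\top)$ ranges over an interval of length at most $\omega'$. If $b$ is its midpoint, then $b+Y^\top AY$ has bias at most $\omega'/2$. Second, taking $v_1=v_0$, $D=0$ and $Q=\theta\theta^\top$ gives $\|A\|_F^2+|A\theta|^2\le\omega'^2$. Therefore

$$\operatorname{Var}(Y^\top AY)=2\operatorname{tr}(A\Sigma A\Sigma)+4\theta^\top A\Sigma A\theta\le4\Lambda^2\omega'^2,\tag{10}$$

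and $R_D\le3\Lambda\omega$.

Conversely, suppose that $b+Y^\top AY$ has maximal risk $r$, and let $z$ satisfy (3). Averaging the bias over $\theta$ gives

$$v_1-v_0\le2r+\operatorname{tr}(AD)\le2r+\{\operatorname{tr}(AMAM)\}^{1/2}.$$

The variance formula in (10) and $\Sigma\succeq I$ give $\|A\|_F^2+2\operatorname{tr}(A^2Q)\le r^2/2$. Comparing the biases at $\theta$ and $0$ gives $|\theta^\top A\theta|\le2r$ on $K$. By polarization, $|\theta^\top A\theta'|\le4r$ on $K\times K$, and so $\operatorname{tr}(AQAQ)\le16r^2$. Thus $\operatorname{tr}(AMAM)\le16.5\,r^2$ and $\omega\le7r$. □

PROOF OF THEOREM 2.5(iii). Let $P$ be the orthogonal projection onto the span of $K$. Choose an element of $\mathcal Q$ that attains half the supremum in Definition 2.3, and average it with one whose range is the span of $K$. By Jensen's inequality, the resulting $Q\in\mathcal Q$ has $E\|Q^{1/2}Z\|_K^2\ge T^2/4$. Consider the noise model

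$$\Sigma=vQ+I-P,\qquad1\le v\le2.$$

It has $\Lambda=2$ and $R>0$. If $T<3$, the claim follows from $R_D\ge R$. Assume $T\ge3$.

Take $v=1$ and a symmetric prior on $K$ with $E\theta\theta^\top=Q$. The data have the same first two moments as under $v=2$ and $\theta=0$. Hence $R_D\ge1/2$.

The map $z\mapsto\|Q^{1/2}z\|_K$ is 1-Lipschitz, since $u^\top Qu\le1$ for every $u$ in the polar of $K$. Its Gaussian variance is thus at most one, and its mean $m$ satisfies $m^2\ge T^2/4-1\ge T^2/8$. Because $\|\theta\|_K\le1$,

$$\{E(\|PY\|_K-\sqrt v\,m)^2\}^{1/2}\le1+\sqrt2 .$$

The estimator $\|PY\|_K^2/m^2$, truncated to $[1,2]$, therefore has risk at most $C/T$. □

PROOF OF COROLLARY 2.8. Put $h=n^{-1/(2\gamma+1)}$, $m_*=\lceil n^{2\beta/(p+2\beta)}\rceil$ and $m=\min\{m_*,\lceil nh\rceil\}$. Following [17], we take differences at a long lag:

$$\hat v=\tfrac12\sum_iw_i(y_{i+m}-y_i)^2.$$

Choose weights $|w_i|\le C/(nh)$, supported on $|x_i-x_0|\le h$, such that $\frac12\sum_iw_i\{P(x_i)+P(x_{i+m})\}=P(x_0)$ for all polynomials $P$ of degree less than $\gamma$. They exist because the map $P\mapsto\frac12\{P+P(\cdot+m/n)\}$ has a bounded inverse on these polynomials at scale $h$. The bias is at most $C\{h^\gamma+m^{-p}+(m/n)^{2\beta}\}$. By the formula in (10), the variance is at most $C/(nh)$. Hence $R_D\le Cr_n$.

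For the lower bound, a bump in $V$ of width $h$ and height $ch^\gamma$ shows that $\omega\ge ch^\gamma$. Next let

$$\theta_i=a\sum_z\varepsilon_z\psi(i/m_*-z),\qquad a=c(m_*/n)^\beta,$$

with independent signs $\varepsilon_z$ and $\psi$ as in (9). Then $\theta\in K$. The matrix $Q_0=E\theta\theta^\top$ has diagonal $a^2\le(2m_*)^{-p}/2$ and vanishes at lags $2m_*$ and beyond, so $Q_0\preceq I$. Thus $(I+Q_0,1+a^2)$ and $(I,1)$ belong to the model. With $Q_1=0$ they give $D=0$, so $\omega\ge a^2$. Since $T^2\le C\log n$, Theorem 2.5(ii) completes the proof. □

PROOF OF THE UPPER BOUND IN THEOREM 3.2. Let $s=2\rho(K)$, and let $\mathcal N$ be a maximal $s$-separated subset of $K$. Put $\hat v=n^{-1}\min_{t\in\mathcal N}|Y-t|^2$.

By Definition 3.1, an $s$-separated subset of $K$ within $4s$ of a point of $K$ has at most $e^{s^2}$ elements. Shrinking toward the center shows that the same count holds for $\lambda s$-separated sets within $4\lambda s$, for every $\lambda\ge1$. By successive coverings, at most $e^{(j+1)s^2}$ points of $\mathcal N$ lie within $4^{j+1}s$ of $\theta$.

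Now $n\hat v=|\xi|^2-G$, where $G=\max_{t\in\mathcal N}\{2\langle\xi,t-\theta\rangle-|t-\theta|^2\}$. Since $\Sigma\preceq2I$,

$$Ee^{G/8}\le\sum_{t\in\mathcal N}e^{-|t-\theta|^2/16}\le e^{s^2}+\sum_{j\ge1}e^{(j+1-16^{j-1})s^2}\le Ce^{s^2}.$$

Also $G\ge2\langle\xi,t_0-\theta\rangle-s^2$, where $t_0$ is a net point within $s$ of $\theta$. Together these bounds give $EG^2\le Cs^4$. Finally, $|\xi|^2/n$ has mean $v$ and variance at most $8/n$. □

PROOF OF THE UPPER BOUND IN THEOREM 3.4. Put $m=N^{\gamma/(\kappa+\gamma)}$, $w=3\lceil m^{2/(d+2)}\rceil$ and $k=\lfloor m/w\rfloor$. Take a cube around $Nx_0$ made of $k^d$ lattice blocks of side $w$. Sites with $j_1\equiv0\pmod3$ are used for screening. The other sites form pairs $(j,j+e_1)$ with $j_1\equiv1\pmod 3$, and we align the blocks so that no pair is split.

For a block $B$, let $\hat D_B$ be the average response over the screening sites of $B+w\mathbf 1$, minus that over the screening sites of $B-w\mathbf 1$. Write $D_B=E\hat D_B$. By monotonicity, $D_B$ bounds the oscillation of $\theta$ on $B$. Telescoping along diagonals shows that the average of the $D_B$ is at most $2d/k\le Cw/m$. The standard deviation of $\hat D_B$ is at most $Cw^{-d/2}\le Cw/m$.

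Fix a small $\eta>0$, and keep the $\lceil(1-\eta)k^d\rceil$ blocks with the smallest $\hat D_B$. Each retained block satisfies

$$D_B\le\zeta_B:=\frac1{\eta k^d}\sum_{B'}|\hat D_{B'}|+|\hat D_B-D_B|,\qquad(E\zeta_B^2)^{1/2}\le Cw/m.$$

Let $p(x)$ be the vector of monomials of degree less than $\gamma$ in $N(x-x_0)/m$, and let $\bar p_j$ be its average over the pair $(j,j+e_1)$. The normalized Gram matrix of the $\bar p_j$ over all pairs converges to a positive definite matrix. Discarding blocks changes it by $O(\eta)$. For small $\eta$, least squares therefore provides weights $|u_j|\le Cm^{-d}$ on the retained pairs, with $\sum_ju_j\bar p_j=p(x_0)$. Define

$$\hat v=\tfrac12\sum_ju_j(y_{j+e_1}-y_j)^2.$$

Given the screening data, the terms are independent, and the variance is at most $Cm^{-d}$. Write $\Delta_j=\theta_{j+e_1}-\theta_j\ge0$, and let $B(j)$ be the block containing $j$. The conditional bias is at most

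$$C(m/N)^\gamma+Cm^{-d}\sum_j\zeta_{B(j)}\Delta_j,$$

where the sum now runs over all pairs in the cube. Telescoping along lines gives $\sum_j\Delta_j\le m^{d-1}$. By Minkowski's inequality, the last term has $L^2$ norm at most $Cw/m^2$. The risk is thus at most

$$C\{(m/N)^\gamma+m^{-d/2}+m^{-2(d+1)/(d+2)}\}\le C\,r(\kappa).$$

Only independence and bounded fourth moments of the errors were used. □

## REFERENCES

[1] Aronow, P. M. and Lopatto, P. (2026). Nearly-minimax variance estimation under rough random design. arXiv:2607.13170.

[2] Bakry, D., Gentil, I. and Ledoux, M. (2014). *Analysis and Geometry of Markov Diffusion Operators*. Springer.

[3] Birgé, L. (1983). Approximation dans les espaces métriques et théorie de l'estimation. *Z. Wahrsch. Verw. Gebiete* **65** 181–237.

[4] Brown, L. D. and Levine, M. (2007). Variance estimation in nonparametric regression via the difference sequence method. *Ann. Statist.* **35** 2219–2232.

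[5] Buckley, M. J., Eagleson, G. K. and Silverman, B. W. (1988). The estimation of residual variance in nonparametric regression. *Biometrika* **75** 189–199.

[6] Cai, T. T., Levine, M. and Wang, L. (2009). Variance function estimation in multivariate nonparametric regression with fixed design. *J. Multivariate Anal.* **100** 126–136.

[7] Chan, K. W. (2022). Optimal difference-based variance estimators in time series: A general framework. *Ann. Statist.* **50** 1376–1400.

[8] Courtade, T. A., Fathi, M. and Pananjady, A. (2017). Existence of Stein kernels under a spectral gap, and discrepancy bound. arXiv:1703.07707.

[9] Dobriban, E., Mukherjee, R., Robins, J. M. and Wang, Z. (2026). Improved variance estimation in homoskedastic nonparametric random-design regression via a two-scale approach. arXiv:2609.08783.

[10] Donoho, D. L. (1994). Statistical estimation and optimal recovery. *Ann. Statist.* **22** 238–270.

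[11] Donoho, D. L. and Liu, R. C. (1991). Geometrizing rates of convergence, III. *Ann. Statist.* **19** 668–701.

[12] Donoho, D. L., Liu, R. C. and MacGibbon, B. (1990). Minimax risk over hyperrectangles, and implications. *Ann. Statist.* **18** 1416–1437.

[13] Fan, J. and Yao, Q. (1998). Efficient estimation of conditional variance functions in stochastic regression. *Biometrika* **85** 645–660.

[14] Fathi, M. (2018). Higher-order Stein kernels for Gaussian approximation. arXiv:1812.02703.

[15] Hall, P. and Carroll, R. J. (1989). Variance function estimation in regression: The effect of estimating the mean. *J. Roy. Statist. Soc. Ser. B* **51** 3–14.

[16] Hall, P., Kay, J. W. and Titterington, D. M. (1990). Asymptotically optimal difference-based estimation of variance in nonparametric regression. *Biometrika* **77** 521–528.

[17] Hall, P. and Van Keilegom, I. (2003). Using difference-based methods for inference in nonparametric regression with time series errors. *J. R. Stat. Soc. Ser. B* **65** 443–456.

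[18] Han, Q., Wang, T., Chatterjee, S. and Samworth, R. J. (2019). Isotonic regression in general dimensions. *Ann. Statist.* **47** 2440–2471.

[19] Juditsky, A. and Nemirovski, A. (2020). *Statistical Inference via Convex Optimization*. Princeton Univ. Press.

[20] Klartag, B. and Ordentlich, O. (2024). The strong data processing inequality under the heat flow. arXiv:2406.03427.

[21] Kotekal, S. (2024). Variance estimation in compound decision theory under boundedness. *Adv. Neural Inf. Process. Syst.* **37**.

[22] Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces*. Springer.

[23] Müller, H.-G. and Stadtmüller, U. (1993). On variance function estimation with quadratic forms. *J. Statist. Plann. Inference* **35** 213–231.

[24] Munk, A., Bissantz, N., Wagner, T. and Freitag, G. (2005). On difference-based variance estimation in nonparametric regression when the covariate is high dimensional. *J. R. Stat. Soc. Ser. B* **67** 19–41.

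[25] Neykov, M. (2023). On the minimax rate of the Gaussian sequence model under bounded convex constraints. *IEEE Trans. Inform. Theory* **69** 1244–1260.

[26] Rice, J. (1984). Bandwidth choice for nonparametric regression. *Ann. Statist.* **12** 1215–1230.

[27] Shen, Y., Gao, C., Witten, D. and Han, F. (2020). Optimal estimation of variance in nonparametric regression with random design. *Ann. Statist.* **48** 3589–3618.

[28] Sion, M. (1958). On general minimax theorems. *Pacific J. Math.* **8** 171–176.

[29] von Neumann, J. (1941). Distribution of the ratio of the mean square successive difference to the variance. *Ann. Math. Statist.* **12** 367–395.

[30] Wang, L., Brown, L. D., Cai, T. T. and Levine, M. (2008). Effect of mean on variance function estimation in nonparametric regression. *Ann. Statist.* **36** 646–664.
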